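\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pp}{Proposition}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\theoremstyle{definition}
\newtheorem{den}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp forms of the ratio theorem for the prediction error
of deterministic stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
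\maketitle

\begin{abstract}
\noindent
Let $\si_n^2(f)$ be the error of the best linear prediction, from a past of
length $n$, of a stationary sequence with spectral density $f$, and let $G$
denote the geometric mean. For wide classes of deterministic sequences it is
known that $\si_n^2(fg)/\si_n^2(f)\to G(g)$ if $g$ has finitely many zeros and
poles, all of finite order. We show that for a bounded piecewise monotone $f$
this relation holds for \emph{every} integrable $g\ge0$ if and only if $\ln f$
belongs to weak $L^1$. In that case we find $\si_n^2(fg)$ up to a factor
$1+o(1)$. This extends Rosenblatt's theorem on hyperbolic decay, with an
explicit constant, to any finite set of essential zeros of his type and any
nondeterministic factor. For an arbitrary bounded $f$, the relation can hold
for all $g$ only if $\si_n(f)$ decays at most like a power. Finally, the
condition of M\'at\'e, Nevai and Totik, which suffices for a given $g$ to serve
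all almost everywhere positive $f$, is shown to be necessary.
\end{abstract}

\section{Introduction}

\subsection{The prediction problem}

Consider a real or complex second-order stationary sequence $X(t)$,
$t\in\mathbb Z$, with spectral density $f$, that is, a nonnegative function in
$L^1[-\pi,\pi]$ with positive integral. The mean squared error of the best
linear predictor of $X(0)$ from $X(-n),\dots,X(-1)$ is
\begin{equation}\label{def}
\si_n^2(f)=\min_{q}\int_{-\pi}^{\pi}|q(e^{i\la})|^2f(\la)\,d\la ,
\end{equation}
where $q$ runs over the monic polynomials of degree $n$. By the
Kolmogorov--Szeg\H o theorem \cite{GS},
\begin{equation}\label{KS}
\lim_{n\to\infty}\si_n^2(f)=2\pi G(f),\qquad
G(f):=\exp\Big\{\frac1{2\pi}\int_{-\pi}^{\pi}\ln f(\la)\,d\la\Big\}.
\end{equation}
The sequence, and also its density, is called \emph{deterministic} if $G(f)=0$
and \emph{nondeterministic} otherwise. For nondeterministic $f$, formula
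\eqref{KS} gives the effect of a factor $g\ge0$ with $fg\in L^1$:
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\si_n^2(fg)}{\si_n^2(f)}=G(g).
\end{equation}
For deterministic $f$ this relation may fail. We study two questions: for which
$f$ does it hold with all $g$, and for which $g$ does it hold with all $f$?

\paragraph{Some notation.}
Functions are defined on the circle $\mathbb R/2\pi\mathbb Z$, which we
identify with $|z|=1$ through $z=e^{i\la}$, and $|\la|\in[0,\pi]$ is the
distance to $0$. Integrals without a differential, convolutions and
$L^p$-norms refer to $dm=d\la/2\pi$, and a function $u$ is identified with the
measure $u\,dm$. Inequalities between functions hold almost everywhere (a.e.),
and suprema of functions are essential. We put $u_+=\max(u,0)$ and
$H_A=\min(H,A)$. The total variation of $h$ is $\Var h$, the mass of the
measure $|dh|$. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if
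$a_n/b_n$ is bounded away from $0$ and $\infty$. Positive constants $C,c$ may
change from one occurrence to the next.

\subsection{Known results about the ratio of prediction errors}

Rosenblatt \cite{Ros} proved that $n^a\si_n^2(f_a)$ has a finite positive limit
for the Pollaczek density
\begin{equation}\label{fa}
f_a(\la)=\frac{e^{(2|\la|-\pi)\varphi(\la)}}{\cosh(\pi\varphi(\la))},
\qquad \varphi(\la)=\frac a2\cot|\la|,\quad a>0 .
\end{equation}
This density is comparable to $\exp\{-\pi a/|\la|-\pi a/|\la-\pi|\}$.
Babayan, Ginovyan and Taqqu extended this result, which they call Rosenblatt's
second theorem, to products $f_ag$ by means of the following ratio theorem.

\begin{TA}[\cite{BGT}]
Let $f$ be deterministic with $\si_{n+1}(f)/\si_n(f)\to1$. Let $g=ht_1/t_2$,
where $t_1,t_2$ are nonzero nonnegative trigonometric polynomials and $h$ is
Riemann integrable and bounded away from $0$ and $\infty$. If $fg\in L^1$, then
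\eqref{ratio} holds.
\end{TA}

Babayan and Ginovyan \cite{BG} allowed $g$ to have finitely many power
singularities of non-integer order; see also their survey \cite{BG2}. By
Rakhmanov's theorem \cite{Rakh}, $\si_{n+1}(f)/\si_n(f)\to1$ whenever $f>0$
a.e. For such $f$ no continuity of $g$ is needed.

\begin{TB}[M\'at\'e, Nevai and Totik \cite{MNT}]
Let $f>0$ a.e.\ and $f,fg\in L^1$. Then \eqref{ratio} holds provided that
\begin{equation}\label{MNT}
t\le g\le 1/t\quad\text{for some trigonometric polynomial } t\ge0,\ t\not\equiv0 .
\end{equation}
\end{TB}

Nevai conjectured that \eqref{MNT} can be replaced by $\ln g\in L^1$ (see
\cite[Section 2.9]{Sim}). This was disproved by Borichev, Kononova and Sodin.

\begin{TC}[\cite{BKS2}]
{\rm(a)} For every deterministic $f$ that is positive a.e., there is $g$ with
$\ln g\in L^1$, $fg\in L^1$ and $\si_n(fg)/\si_n(f)\to\infty$.

{\rm(b)} There exist $f$ and $g$ with values in $(0,1]$ such that $\ln g\in L^1$
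and $\si_n(fg)/\si_n(f)\to0$.
\end{TC}

Theorem C does not decide whether a given deterministic $f$, for instance
$f_a$, admits all factors $g$ that are themselves nondeterministic spectral
densities. Two further lines of work bear on this question. In \cite{BKS1} the
quantity $\ln\si_n(f)$ is found up to a constant factor for densities with deep
zeros, and it is shown that $\si_n(f)$ decays at most like a power if $\ln f$
is in weak $L^1$. On an interval, strong asymptotics are known for exponential
weights with a smooth convex exponent \cite{LL}, and for varying weights with
well-behaved equilibrium measures multiplied by a Szeg\H o factor
\cite{Tot,DY}.

In this paper we answer the first question for a class of densities that
contains all bounded piecewise monotone ones: \eqref{ratio} holds for every
$g\in L^1$ exactly when $\ln f$ is in weak $L^1$ (Theorem \ref{T1}). For $f_a$
this removes every condition on $g$ except integrability. We also give a
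necessary condition valid for all bounded $f$ (Theorem \ref{T2}), and the exact
asymptotics for finitely many zeros of Rosenblatt's type (Theorem \ref{T3}).
The answer to the second question is that \eqref{MNT} is necessary as well as
sufficient (Theorem \ref{T4}).

Section \ref{S2} collects formulas for the prediction error and for a related
extremal problem. Section \ref{S3} treats the first question, Section \ref{S4}
the second, and Section \ref{S5} contains examples.

\section{Formulas for the prediction error}\label{S2}

Put $L_n(f):=-\ln(\si_n^2(f)/2\pi)$. This functional is nonincreasing in $f$,
and
\begin{equation}\label{Ln}
L_n(f)=\max_{p}\Big\{\int\ln|p|^2-\ln\int|p|^2f\Big\},
\end{equation}
where $p$ runs over the nonzero polynomials of degree at most $n$. Indeed,
$\int\ln|q|^2\ge0$ for monic $q$, and every $p$ with $\int\ln|p|^2=0$ has on
the circle the same modulus as a monic polynomial of degree $n$.

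We shall compare \eqref{Ln} with its continuous analogue, a form of the
equilibrium problem in an external field \cite{ST}. Let $D$ be the operator
that multiplies the $j$th Fourier coefficient of a distribution by $|j|$, and
let
\[
\ell(\la):=\ln|1-e^{i\la}|^2=-\sum_{j\ne0}|j|^{-1}e^{ij\la}.
\]

\begin{den}
For $t\ge0$, $\cS_t$ is the set of real $u\in L^1$ with $Du\le t$.
Equivalently, $u=\int u+\ell*\nu$, where $\nu=t-Du$ is a positive measure of
mass $t$. For a measurable $H$ with values in $[0,\infty]$, finite on a set of
positive measure, we put
\[
J_t=J_t(H):=\sup\Big\{\int u:\ u\in\cS_t,\ u\le H\Big\}.
\]
\end{den}

Functions in $\cS_t$ are bounded above, $\cS_t+\cS_{t'}\subset\cS_{t+t'}$, and
$\cS_t$ is preserved by convolution with probability densities. Also
$\ln|p|^2\in\cS_n$ if $\deg p\le n$. The function $t\mapsto J_t$ is
nonnegative, nondecreasing and concave. It is finite because
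$\|u-\int u\|_1\le Ct$ on $\cS_t$.

Let $P_s$ be the Poisson kernel with Fourier coefficients $e^{-s|j|}$, and let
\[
\Pi_s(\la):=\int_0^sP_r(\la)\,dr=\ln\Big(1+\frac{\sinh^2(s/2)}{\sin^2(\la/2)}\Big).
\]
With $\de_0$ the unit mass at $0$, we have
\begin{equation}\label{Pi}
\int\Pi_s=s,\qquad D\Pi_s=\de_0-P_s,\qquad u-P_s*u=\Pi_s*Du .
\end{equation}

\begin{den}
A \emph{dual pair} $(\ga,\om)$ consists of a continuous $\ga\ge0$ and a
function $\om\ge0$, belonging to $L^p$ for some $p>1$, such that $D\ga=1-\om$.
In particular $\int\om=1$.
\end{den}

\begin{pp}\label{P1}
The following assertions hold.
\begin{itemize}
\item[(a)] If $u,v\in\cS_t$, then $\max(u,v)\in\cS_t$.
\item[(b)] If $u\in\cS_t$, $t\ge1$ and $a\in\mathbb R$, then
$\sup u\le a+\sqrt t\,\big(1+3\int(u-a)_+\big)$.
\item[(c)] If $(\ga,\om)$ is a dual pair, $u\in\cS_t$ and $\nu=t-Du$, then
\begin{equation}\label{dual}
\int H\om+t\int\ga-\int u=\int(H-u)\om+\int\ga\,d\nu .
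\end{equation}
Consequently $J_t\le\int H\om+t\int\ga$.
\end{itemize}
\end{pp}

\begin{proof}
By \eqref{Pi}, $u\in\cS_t$ implies $u\le P_s*u+ts$ for all $s>0$. The converse
follows on dividing by $s$ and letting $s\to0$. This gives (a). Since
$P_s\le3/s$ for $s\le1$, the choice $s=t^{-1/2}$ gives (b). For (c), note that
$\ell*\om=\ga-\int\ga$ everywhere, both sides being continuous. By Fubini's
theorem, $\int u\om=\int u+\int\ga\,d\nu-t\int\ga$.
\end{proof}

If $E$ is a finite union of nondegenerate closed arcs, then twice the Green
function of $\overline{\mathbb C}\setminus E$ with pole at $\infty$ and the
equilibrium density of $E$ form a dual pair. Here $\ga=0$ on $E$ and $\om=0$
off $E$. The arc $E=\{|\la|\ge\de\}$ has capacity $\cos(\de/2)$, and its pair
is given by the classical formulas
\begin{equation}\label{arc}
\ga_\de(\la)=2\arcosh\frac{\cos(\la/2)}{\cos(\de/2)}\ \ (|\la|<\de),\qquad
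\om_\de(\la)=\frac{\sin(|\la|/2)}{\sqrt{\sin^2(\la/2)-\sin^2(\de/2)}}\ \ (|\la|>\de).
\end{equation}
We have $\ga_\de\in\cS_1$ and $\int\ga_\de=-2\ln\cos(\de/2)\ge\de^2/4$. Also
$\ga_\de\le2\de$ if $\de\le1$.

We also use the \emph{minimax theorem} \cite{Fan}: if $X$ is compact and
convex, $Y$ is convex, and the real function $\Psi(x,y)$ is continuous and
convex in $x$ and concave in $y$, then $\min_X\sup_Y\Psi=\sup_Y\min_X\Psi$.

\section{An extension of the ratio theorem to all integrable factors}\label{S3}

\subsection{Preliminaries}

\begin{den}
A spectral density $f$ belongs to the class $\cV$ if $f=we^{-H}$, where $\ln w$
is bounded, $0\le H\le\infty$, and
\begin{equation}\label{V}
\Var H_A\le CA\qquad(A\ge1).
\end{equation}
\end{den}

If $f$ is bounded and the circle splits into $N$ arcs on each of which $f$ is
monotone, then $H=\ln(\|f\|_\infty/f)$ satisfies \eqref{V} with $C=2N$. So
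$\cV$ contains every density comparable to such a function, in particular
$f_a$. No smoothness or symmetry is required.

\subsection{The main results}\label{main}

\begin{thm}\label{T1}
For $f=we^{-H}\in\cV$ the following assertions are equivalent.
\begin{itemize}
\item[(a)] The relation \eqref{ratio} holds for every spectral density $g$.
\item[(b)] $\si_n(fg)\asymp\si_n(f)$ for every nondeterministic spectral
density $g$.
\item[(c)] $\ln f$ is in weak $L^1$, that is, $m\{f<e^{-A}\}=O(1/A)$ as
$A\to\infty$.
\end{itemize}
If they hold, then for every nondeterministic spectral density $g$
\begin{equation}\label{strong}
\si_n^2(fg)\sim2\pi\,G(wg)\,e^{-J_n(H)}\asymp G\big(\max(f,e^{-\sqrt n})\big).
\end{equation}
\end{thm}

The next result needs no structural assumption on $f$.

\begin{thm}\label{T2}
Let $f$ be any bounded spectral density satisfying assertion {\rm(b)} of
Theorem \ref{T1}. Then $\si_{2n}(f)\asymp\si_n(f)$. In particular,
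$\si_n(f)\ge cn^{-C}$.
\end{thm}

For zeros of Rosenblatt's type, $J_n$ can be evaluated.

\begin{thm}\label{T3}
Let $\la_1,\dots,\la_N$ be distinct points of the circle, let
$a_1,\dots,a_N>0$, and let
\[
f(\la)=g(\la)\prod_{j=1}^N\exp\Big\{-\frac{\pi a_j}{|\la-\la_j|}\Big\},
\]
where $g$ is any nondeterministic spectral density. Then
\begin{equation}\label{explicit}
\si_n^2(f)\sim2\pi\,G(g)\prod_{j=1}^N\Big(\frac{a_j}{2e\pi^2n}\Big)^{a_j/2}.
\end{equation}
\end{thm}

\begin{rem}
By Theorem C(a), the condition $g\in L^1$ in Theorems \ref{T1} and \ref{T3}
cannot be weakened to $fg\in L^1$. Outside $\cV$ we prove only the necessary
condition of Theorem \ref{T2}.
\end{rem}

\subsection{Auxiliary lemmas}

Lemmas \ref{L1}--\ref{L3} serve the sufficiency of (c), and Lemmas
\ref{L4}--\ref{L6} its necessity.

For $0<s\le1$ let $\kappa_s$ be the periodized logistic density, with Fourier
coefficients $sj/\sinh(sj)$, and put $k_s=\kappa_s*\kappa_s$. Thus $k_s$ is the
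periodization of a centered probability density with variance $2s^2/3$. The
first lemma shows that smoothing by $k_s$ turns a function of $\cS_t$, up to a
small uniform error, into $\ln|p|^2$ with $\deg p$ slightly larger than $t$.

\begin{lem}\label{L1}
There is an absolute constant $C_0$ with the following property. Let
$u\in\cS_t$, let $N>t$ be an integer, and suppose that
$\beta:=C_0Ns^{-2}e^{-(N-t)s}\le1/2$. Then some polynomial $p$ of degree at
most $N$ satisfies $\big|\ln|p|^2-u*k_s\big|\le4\beta$ on the circle.
\end{lem}

\begin{proof}
Let $v_j$ be the Fourier coefficients of $v=u*k_s$, and put
\[
F(z)=\exp\Big\{\frac{v_0}2+\sum_{j>0}v_jz^j\Big\},\qquad
\Theta(z)=z^N\exp\sum_{j>0}\big(v_{-j}z^{-j}-v_jz^j\big).
\]
Both functions are holomorphic for $e^{-2s}<|z|<e^{2s}$. On the circle,
$|F|^2=e^v$ and $\Theta=z^N\overline F/F$. By the choice of $k_s$,
\[
\ln|\Theta(e^{-s+i\la})|=-Ns+\sum_j\sinh(s|j|)\,v_je^{ij\la}
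=-Ns+s\,(Du*\kappa_s)(\la)\le-(N-t)s .
\]
We now use a Wiener--Hopf factorization in the algebra of absolutely convergent
Fourier series, with norm $\|\cdot\|$. Superscripts $+$ and $-$ denote the
parts with frequencies $j\ge0$ and $j<0$. Cauchy's estimates give
$\|\Theta^-\|\le s^{-1}e^{-(N-t)s}$. On the circle
$|\Theta'|=|N-Dv|\le N\|k_s\|_\infty\le CN/s$, so
$\|\Theta\|\le1+2\|\Theta'\|_2\le CN/s$. Hence
$\|\Theta^-\overline\Theta\|\le\beta$ for a suitable $C_0$.

The function $b=\ln(1-\Theta^-\overline\Theta)$ satisfies $\|b\|\le2\beta$ and
$\Theta^+=\Theta e^b$. Put $p=F\exp(\overline{b^-})$. Neither $p$ nor
\[
z^N\overline p=F\Theta e^{b^-}=F\,\Theta^+e^{-b^+}
\]
has negative frequencies. So $p$ is a polynomial of degree at most $N$, and
$\big|\ln|p|^2-v\big|\le2\|b\|\le4\beta$.
\end{proof}

Smoothing may destroy a constraint $u\le h$. The next lemma restores it at a
small cost.

\begin{lem}\label{L2}
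Let $\Var h=V<\infty$, $0<s\le r\le1$ and $\Lambda=\ln(1+r^2/s^2)$. There is
$\psi\ge0$ such that
\[
(h-\psi)*k_s\le h,\qquad \int\psi=\frac{12Vr}{\Lambda},\qquad
D(-\psi)\le\frac{36V}{r\Lambda}.
\]
\end{lem}

\begin{proof}
Put $\chi(\la)=\min(1,s^2/\la^2)$. By Chebyshev's inequality, the $k_s$-mass of
$\{y:|y|\ge|\la|\}$ is at most $\chi(\la)$. The difference $|h(x-y)-h(x)|$ is
at most the $|dh|$-mass of the closed arc with center $x$ and radius $|y|$.
Therefore $h*k_s-h\le\chi*|dh|$.

The $k_s$-mass of $\{|y|\le s\}$ is at least $1/3$, and
$\chi(\la-y)\ge\chi(\la)/4$ on this set. So $\chi\le12\,\chi*k_s$. By concavity
of the logarithm, $\Pi_r(\la)\ge\ln(1+r^2/\la^2)\ge\Lambda\chi(\la)$. Thus
$\psi=12\Lambda^{-1}\Pi_r*|dh|$ has the first property. The other two follow
from \eqref{Pi} and $P_r\le3/r$.
\end{proof}

The idea of truncating $H$ with the help of a Remez-type inequality, used next,
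is taken from \cite{BKS1}.

\begin{lem}\label{L3}
Let $H$ satisfy \eqref{V} and $m\{H>A\}\le C/A$ for all $A>0$.
\begin{itemize}
\item[(a)] If $t\ge1$, $u\in\cS_t$, $u\le H+\phi$ and $\int\phi_+\le M$, then
$u\le C_M\sqrt t$.
\item[(b)] $J_t=\int H_{\sqrt t}+O(1)$ as $t\to\infty$.
\item[(c)] $|J_{t'}-J_t|\le C|t'-t|/t$ for large $t$ and $t'\ge t/2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume $S=\sup u>0$. Then $m\{u>S/2\}\le4(C+M)/S$, and so
$\int(u-S/2)_+\le2(C+M)$. Apply Proposition \ref{P1}(b) with $a=S/2$.

(b) For fixed $B\ge1$ the weak $L^1$ bound gives
\begin{equation}\label{trunc}
0\le\int H_{BA}-\int H_A=\int_A^{BA}m\{H>a\}\,da\le C\ln B .
\end{equation}
By (a), $J_t\le\int H_{C\sqrt t}$, and the upper bound follows. For the lower
bound use Lemma \ref{L2} with $h=H_{\sqrt t}$ and $r=s=B/\sqrt t$. The Fourier
coefficients of $Dh$ are bounded by $V\le C\sqrt t$, so $|D(h*k_s)|\le CV/s$.
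Hence $v=(h-\psi)*k_s\le H$ satisfies $Dv\le Ct/B$ and $\int v\ge\int h-CB$. It
remains to fix $B\ge C$.

(c) By (b) and \eqref{trunc}, $J_{t/2}-J_{t/4}\le C$. By concavity, the slope
of $J$ on $[t/2,\infty)$ is at most $4C/t$.
\end{proof}

For the pair attached to a system of arcs we have $\ga\om=0$, and $\om$ is
unbounded at the endpoints. If $\om$ is bounded, the two functions must overlap
by a definite amount.

\begin{lem}\label{L4}
If $(\ga,\om)$ is a dual pair with $\om\le K$, then $\int\ga\om\ge c\int\ga$,
where $c=c(K)\in(0,1)$.
\end{lem}

\begin{proof}
Since $\int\om=1$, we may assume $\min\ga=0$. Constants in this proof depend
only on $K$. By \eqref{Pi},
\begin{equation}\label{three}
\ga-s\le P_s*\ga\le\ga+Ks,\qquad \ga\ge s-\Pi_s*\om .
\end{equation}
For $s\le\pi$ the kernel $P_s(\la)$ is comparable to $s/(s^2+\la^2)$, and
$\Pi_s(\la)\le\ln(1+Cs^2/\la^2)$. We claim that there are $R>1$ and
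$\theta\in(0,1)$ such that
\begin{equation}\label{local}
\int_{|y-x|<Rh}\ga\om\ \ge\ \theta^3h^2\qquad\text{whenever } h=\ga(x)>0 .
\end{equation}

Suppose that \eqref{local} fails at $x$. Let $x_0$ be a point of
$\{\ga\le\theta h\}$ nearest to $x$, and put $d_0=|x-x_0|$. Let $I$ be the open
arc with center $x$ and radius $\min(d_0,Rh)$. Then $\int_I\om\le\theta^2h$,
and so $\|\om\mathbf 1_I\|_2\le\theta\sqrt{Kh}$. Let $y\in I$ be at distance
$d\ge\theta h$ from the complement of $I$, and put $s=c_1d$ with $c_1<1$. We
use $\om\le K$ outside $I$ and the Cauchy--Schwarz inequality in $I$, where
$\|\Pi_s\|_2\le C\sqrt s$. This gives
\[
(\Pi_s*\om)(y)\le Cs^2/d+C\theta\sqrt{sh}\le Cs\big(c_1+\sqrt{\theta/c_1}\big).
\]
Fix $c_1$ with $Cc_1\le1/4$ and put $R=3/c_1$. For all small $\theta$,
\eqref{three} now yields
\begin{equation}\label{linear}
\ga(y)\ge c_1d/2 .
\end{equation}
If $d_0\ge Rh$, then \eqref{linear} with $y=x$ gives $h\ge3h/2$. So $d_0<Rh$,
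and $x_0$ is an endpoint of $I$. Next, by \eqref{three},
\[
h-d_0\le(P_{d_0}*\ga)(x)\le C(P_{d_0}*\ga)(x_0)\le C(\theta h+Kd_0),
\]
so that $d_0\ge c_2h$ for small $\theta$, with $c_2$ independent of $\theta$.
Finally take $s=\theta h$ and use \eqref{linear} between $x_0$ and $x$:
\[
(1+K)s\ge(P_s*\ga)(x_0)\ge c_3\int_s^{d_0}\frac{s}{r^2}\,r\,dr
\ge c_3s\ln\frac{c_2}{\theta}.
\]
This is false for small $\theta$, and \eqref{local} is proved.

Now choose points $x_1,x_2,\dots$ successively, with $h_k=\ga(x_k)$ the maximum
of $\ga$ outside the open arcs $\{|y-x_i|<2Rh_i\}$, $i<k$. Stop if no point
with $\ga>0$ remains. The arcs $\{|y-x_k|<Rh_k\}$ are disjoint, so $h_k\to0$ if
the process does not stop. Hence each $y$ with $\ga(y)>0$ lies in a first arc
$\{|y-x_k|<2Rh_k\}$, and then $\ga(y)\le h_k$. By \eqref{local},
$\int\ga\le R\sum h_k^2\le R\theta^{-3}\int\ga\om$.
\end{proof}

\begin{lem}\label{L5}
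Let $(\ga,\om)$ be a dual pair with $\min\ga>0$ and $\om\le K$. There is a dual
pair $(\tilde\ga,\tilde\om)$ with $\tilde\ga\le\ga$, $\tilde\om\le2\om$ and
$\int\tilde\ga\le(1-c)\int\ga$, where $c=c(K)\in(0,1)$.
\end{lem}

\begin{proof}
The function $U=\om/\ga$ is bounded, nonnegative and not zero. So $D+2U$ is a
nonnegative self-adjoint operator in $L^2$ with compact resolvent and trivial
kernel. Its inverse $\int_0^\infty e^{-s(D+2U)}ds$ preserves positivity, by
Trotter's formula and $P_s\ge0$. Put $\tilde\ga=(D+2U)^{-1}1$ and
$\tilde\om=2U\tilde\ga$. Then $D\tilde\ga=1-\tilde\om\in L^2$, so $\tilde\ga$
is continuous and we have a dual pair.

Since $(D+2U)\ga=1+\om$ lies between $1$ and $1+K$, we get
$\ga/(1+K)\le\tilde\ga\le\ga$, and hence $\tilde\om\le2\om$. Using
$(D+U)\ga=1$, we obtain
\[
\int\ga-\int\tilde\ga=\int\ga\,(D+2U)\tilde\ga-\int\tilde\ga\,(D+U)\ga
=\int\tilde\ga\om\ge\frac1{1+K}\int\ga\om .
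\]
Lemma \ref{L4} completes the proof.
\end{proof}

\begin{lem}\label{L6}
Let $f=e^{-H}\le1$ be any spectral density satisfying assertion {\rm(b)} of
Theorem \ref{T1}. There are constants $C$ and $K$ such that for every $n\ge1$:
\begin{itemize}
\item[(a)] $|L_n(f)-J_n|\le C$;
\item[(b)] some dual pair with $\min\ga>0$ and $\om\le K$ satisfies
$\int H\om+n\int\ga\le J_n+C$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: uniform bounds.} There are $C$ and $\eta>0$ such that for all $n$
\begin{align}
L_n(fg)&\ge L_n(f)-C&&\text{if } g\ge0,\ \textstyle\int g=1,\label{u1}\\
L_n(fe^{-\phi})&\le L_n(f)+C&&\text{if }\phi\ge0,\ \textstyle\int\phi\le\eta.\label{u2}
\end{align}
Indeed, suppose that for each $k$ some $g_k$ and $n_k$ violate \eqref{u1} with
$C=2k$. Then $g=1+\sum e^{-k}g_k$ is nondeterministic and
$L_{n_k}(fg)\le L_{n_k}(f)-k$, contrary to the hypothesis. Likewise, if
$\phi_k$ violates \eqref{u2} with $\eta=2^{-k}$ and $C=k$, then
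$g=\exp(-\sum\phi_k)$ contradicts the hypothesis.

\emph{Step 2: $L_n(f)\le J_n+C$.} Put $M=2e^{C-L_n(f)}$. Let $X$ be the compact
convex set of monic polynomials $q$ of degree $n$ with $\int|q|^2f\le M$. For a
probability density $g$, apply \eqref{u1} to $(1+g)/2$. This gives $q\in X$
with $\int|q|^2fg\le M$. By the minimax theorem, a single $q\in X$ does this
for all $g$, which means that $|q|^2f\le M$. Thus $u=\ln(|q|^2/M)\in\cS_n$
satisfies $u\le H$, and $J_n\ge-\ln M$.

\emph{Step 3: proof of {\rm(a)}.} Let $u=\int u+\ell*\nu\in\cS_n$ satisfy
$\int(u-H)_+\le\eta/2$. Choose a sum $\nu'$ of $n$ unit masses whose
distribution function differs from that of $\nu$ by at most $1$. Then
$\int u+\ell*\nu'=\ln|p|^2$ for a polynomial $p$ of degree $n$, and Parseval's
identity gives $\|\ln|p|^2-u\|_2\le2\pi$. Put $B=2\pi^2/\eta$ and
$\phi=(\ln|p|^2-H-B)_+$. Since $(x-B)_+\le x^2/(4B)$, we have
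$\int\phi\le\eta$. Also $|p|^2fe^{-\phi}\le e^B$. By \eqref{Ln} and \eqref{u2},
\begin{equation}\label{soft}
\int u=\int\ln|p|^2\le L_n(fe^{-\phi})+B\le L_n(f)+C .
\end{equation}
In particular $J_n\le L_n(f)+C$, and (a) follows.

\emph{Step 4: proof of {\rm(b)}.} We first show that
\begin{equation}\label{pen}
\int u\le J_n+C+K\int(u-H)_+\qquad\text{for all }u\in\cS_n .
\end{equation}
If $d:=\int(u-H)_+\le\eta/2$, this follows from \eqref{soft} and (a).
Otherwise take $u_0\in\cS_n$ with $u_0\le H$ and $\int u_0\ge J_n-1$. Apply
\eqref{soft} to $\theta u+(1-\theta)u_0$ with $\theta=\eta/(2d)$. We get
$\int u\le J_n+(C+1)/\theta$, which gives \eqref{pen}.

Apply the minimax theorem to $\int u+\int(H_A-u)\om$, where $\om$ runs over the
weak$^*$ compact set $\{0\le\om\le K\}$ and $u$ over $\cS_n$. The minimum in
$\om$ is $\int u-K\int(u-H_A)_+\le J_n+C$. So the set of $\om$ for which the
expression is at most $J_n+C$ for all $u$ is nonempty. These sets are compact
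and decrease as $A$ grows. For $\om$ in their intersection,
\[
\int u+\int(H-u)\om\le J_n+C\qquad(u\in\cS_n).
\]
Constant functions $u$ show that $\int\om=1$. The functions $u=n\ell(\cdot-x)$
show that $\int H\om-n\min(\ell*\om)\le J_n+C$. It remains to put
$\ga=\ell*\om-\min(\ell*\om)+1/n$.
\end{proof}

\subsection{Proof of the results of Section \ref{main}}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $f=e^{-H}\le1$. Fix $n$, take the pair $(\ga,\om)$ of Lemma
\ref{L6}(b), and put $b=\int\ga$. For $n'<n$, Proposition \ref{P1}(c) gives
\begin{equation}\label{left}
(n-n')b\le J_n-J_{n'}+C .
\end{equation}
Choose $u\in\cS_n$ with $u\le H$ and $\int u\ge J_n-1$. For this $u$ and $t=n$,
both terms on the right of \eqref{dual} are nonnegative, and their sum is at
most $C+1$. Passing to the pair of Lemma \ref{L5} at most doubles them. Hence
$\int H\tilde\om+n\int\tilde\ga\le J_n+C$. For $n''>n$, Proposition \ref{P1}(c)
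and \eqref{left} now yield
\[
J_{n''}-J_n\le C+(1-c)(n''-n)b\le C+(1-c)\,\frac{n''-n}{n-n'}\,(J_n-J_{n'}+C).
\]
Take for $n',n,n''$ three consecutive terms of
$n_i=\lfloor(1+c)^i\rfloor$ with $i$ large. The coefficient of the last bracket
tends to $1-c^2<1$, so the differences $J_{n_{i+1}}-J_{n_i}$ are bounded. By
monotonicity,
\begin{equation}\label{doub}
J_{2t}-J_t\le C_1\qquad(t\ge1).
\end{equation}
By Lemma \ref{L6}(a), $L_{2n}(f)-L_n(f)$ is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Multiplication by $w$ permutes the spectral densities, and $G(wg)=G(w)G(g)$. So
we may assume $w=1$. Clearly (a) implies (b).

\medskip\noindent
\emph{{\rm(b)} implies {\rm(c)}.} We have \eqref{doub}. By Proposition
\ref{P1}(a) there are $u_0\le u_1\le\dots\le H$ with $u_i\in\cS_{2^i}$ and
$\int u_i\ge J_{2^i}-1$. Then $\int(u_{i+1}-u_i)\le C_1+1$. Proposition
\ref{P1}(b) with $a=\sup u_i$ gives $\sup u_{i+1}\le\sup u_i+C2^{i/2}$, and
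therefore $\sup u_i\le C_22^{i/2}$.

Suppose that $H>A$ on an arc of length $2\de\le2$, with center $0$ say. Put
$B=4(C_1+2)$ and choose $t=2^i$ with $B\le t\de^2<2B$. The function
$u_i+t\ga_\de$ lies in $\cS_{2t}$, and its integral is at least
$J_t-1+B/4>J_{2t}$. So it exceeds $H$ on a set of positive measure, necessarily
inside the arc. Hence
\[
A\le C_2\sqrt t+2t\de\le C/\de .
\]
Thus for large $A$ every arc on which $H>A$ has length $O(1/A)$. By \eqref{V}
and the coarea formula, for some $A'\in(A/2,A)$ the set $\{H>A'\}$ is, up to a
null set, a union of a bounded number of arcs. Therefore $m\{H>A\}=O(1/A)$.

\medskip\noindent
\emph{{\rm(c)} implies {\rm(a)} and \eqref{strong}.} In view of Lemma
\ref{L3}(b), it suffices to prove that for every spectral density $g$
\begin{equation}\label{goal}
L_n(fg)-J_n\to-\ln G(g)\in(-\infty,\infty].
\end{equation}
Fix $\ep\in(0,1/6)$ and a constant $B\ge1$, to be specified. Apply Lemma
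\ref{L2} with $h=H_{B\sqrt n}$, $r=n^{-1/2}$ and $s=\tau n^{-1/2}$. By
\eqref{V}, we can fix $\tau=\tau(\ep,B)$ so small that for all $n$
\begin{equation}\label{psi}
(h-\psi)*k_s\le H,\qquad\int\psi\le\ep,\qquad-\psi\in\cS_{\ep n}.
\end{equation}

\emph{Lower bound in \eqref{goal}.} By Lemma \ref{L3}(c) there is
$u\in\cS_{(1-3\ep)n}$ with $u\le H$ and $\int u\ge J_n-C\ep$. By Lemma
\ref{L3}(a), $u\le h$ if $B$ is large. Apply Lemma \ref{L1} to
$u-\psi\in\cS_{(1-2\ep)n}$ with $N=\lfloor(1-\ep)n\rfloor$. Here
$\beta=O(n^2e^{-\ep\tau\sqrt n})\to0$. We obtain $p$ of degree at most $N$ with
\[
|p|^2f\le e^{4\beta},\qquad\int\ln|p|^2\ge J_n-C\ep-4\beta .
\]
Multiply $p$ by a polynomial extremal for $L_{n-N}(g)$ and use \eqref{Ln}:
\[
L_n(fg)\ge J_n+L_{n-N}(g)-C\ep-8\beta .
\]
By \eqref{KS}, $L_{n-N}(g)\to-\ln G(g)$. Since $C$ depends only on $H$, the
lower bound follows on letting $\ep\to0$.

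\emph{Upper bound in \eqref{goal}.} We may assume $G(g)>0$. We may also assume
that $g$ is bounded, because $L_n(fg)\le L_n(f\min(g,M))$ and
$G(\min(g,M))\to G(g)$ as $M\to\infty$. Take $p$ extremal for $L_n(fg)$,
normalized so that $\rho=|p|^2fg$ has integral $1$. Then $u=\ln|p|^2\in\cS_n$,
$\int u=L_n(fg)$, and
\[
u\le H+\phi,\qquad\phi:=\ln(\ep+\rho)-\ln g .
\]
By Jensen's inequality $\int\phi\le\ep-\ln G(g)$. Moreover
$\int\phi_+\le1+\|\ln g\|_1$, so by Lemma \ref{L3}(a) we can choose $B$ with
$u\le B\sqrt n/2$. Since $\phi$ is bounded below uniformly in $n$, it follows
that $u\le h+\phi$ for large $n$.

The norms $\|\ln(\ep+\rho)\|_2$ are bounded in $n$, and the Fourier
coefficients $c_j$ of $\ln g$ tend to $0$. Hence
\[
\|D(\phi*k_s)\|_\infty\le
\|\ln(\ep+\rho)\|_2\Big(\sum_jj^2\,\widehat{k_s}(j)^2\Big)^{1/2}
+\sum_j|jc_j|\,\widehat{k_s}(j)=O(s^{-3/2})+o(s^{-2})=o(n).
\]
So for large $n$ the function $v=(u-\phi-\psi)*k_s$ belongs to
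$\cS_{(1+2\ep)n}$, and $v\le H$ by \eqref{psi}. By Lemma \ref{L3}(c),
\[
L_n(fg)+\ln G(g)-2\ep\le\int v\le J_{(1+2\ep)n}\le J_n+C\ep .
\]
Letting $n\to\infty$ and then $\ep\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Following Buyarov and Rakhmanov \cite{BR}, we build the extremal function as an
integral of Green functions. For $b>0$ define $\de(t)\in(0,\pi)$ by
$\tan^2(\de(t)/2)=b/t$, and put
\[
u_{n,b}=\int_0^n\ga_{\de(t)}\,dt,\qquad Q(\la)=(\pi-|\la|)\cot(|\la|/2).
\]
With $x=\cos(\la/2)$, formula \eqref{arc} shows that $\ga_{\de(t)}(\la)>2y$
exactly when $t<bx^2/(\cosh^2y-x^2)$. Therefore, taking $\tanh y$ as a new
variable,
\[
\int_0^\infty\ga_{\de(t)}(\la)\,dt=\int_0^\infty\frac{2bx^2\,dy}{\cosh^2y-x^2}=bQ(\la).
\]
So $u_{n,b}\le bQ$, with equality for $|\la|\ge\de(n)$. Also
\begin{equation}\label{mean}
\int u_{n,b}=\int_0^n\ln(1+b/t)\,dt=b\ln(en/b)+o(1).
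\end{equation}
Next, $Du_{n,b}=\int_0^n(1-\om_{\de(t)})\,dt$. With $T=b\cot^2(\la/2)$, the
value $\om_{\de(t)}(\la)$ is $0$ for $t<T$ and $\sqrt{(t+b)/(t-T)}$ for $t>T$.
Hence $Du_{n,b}\le n$, with equality for $|\la|<\de(n)$, and
$Du_{n,b}=O(\ln n)$ uniformly outside any neighborhood of $0$.

Put $b_j=a_j/2$, $H=\sum b_jQ(\cdot-\la_j)$ and
$u=\sum u_{n,b_j}(\cdot-\la_j)$. Then $H$ satisfies \eqref{V} and is in weak
$L^1$. Let $I$ be the union of the $N$ open arcs on which $u<H$; they shrink to
the points $\la_j$. With $n^\pm=n\pm C\ln n$, we have $Du\le n^+$ on the circle
and $Du\ge n^-$ on $I$. The first inequality gives $\int u\le J_{n^+}$. Let
$(\ga,\om)$ be the dual pair of the complement of $I$. By Proposition
\ref{P1}(c),
\[
J_{n^-}\le\int H\om+n^-\int\ga\le\int u\om+\int\ga\,Du=\int u .
\]
By Lemma \ref{L3}(c) and \eqref{mean}, $J_n=\sum b_j\ln(en/b_j)+o(1)$.

Finally, $2\pi/|\la|-Q(\la)$ is bounded, and integration by parts shows that
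its mean is $2\ln\pi$. So $f=gwe^{-H}$ with $\ln w$ bounded and
$G(w)=\prod\pi^{-2b_j}$. Now \eqref{explicit} follows from \eqref{strong}.
\end{proof}

\section{A converse of the ratio theorem}\label{S4}

\subsection{The factors that serve all spectral densities}

We turn to the second question. The next theorem shows that the restriction to
finitely many zeros and poles of finite order in Theorems A and B cannot be
relaxed unless more is assumed about $f$.

\begin{thm}\label{T4}
Let $\ln g\in L^1$, and let $f$ range over the deterministic spectral densities
with $fg\in L^1$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] The relation \eqref{ratio} holds whenever $f>0$ a.e.
\item[(b)] $\si_n(fg)\asymp\si_n(f)$ whenever $f>0$ a.e.
\item[(c)] The function $g$ satisfies \eqref{MNT}.
\end{itemize}
If $g$ is continuous at almost every point, they are also equivalent to
\begin{itemize}
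\item[(d)] The relation \eqref{ratio} holds whenever $\si_{n+1}(f)/\si_n(f)\to1$.
\end{itemize}
\end{thm}

\begin{rem}
The new content is that (b) implies (c). That (c) implies (a) is Theorem B.
That (c) implies (d) contains Theorem A and its extensions in \cite{BG}, and is
proved by the method of \cite{BGT}.
\end{rem}

\subsection{An auxiliary lemma}

\begin{lem}\label{L7}
Let $\ln g\in L^1$, and suppose that no inequality $g(\la)\ge c|\la|^N$ holds
in a neighborhood of $0$. Let $\de\in(0,1)$, and let $f_0\ge0$ vanish on
$(-\de,\de)$, with $(1+g)f_0\in L^1$ and
$\int(\ln(1/f_0))_+\,\om_\de<\infty$. Then for every $\ep>0$ and all large $n$
there is $W\ge0$, vanishing near $0$, such that
\[
\int(1+g)W<\ep,\qquad \si_n^2\big((f_0+W)g\big)<\ep\,\si_n^2(f_0+W).
\]
\end{lem}

\begin{proof}
Let $E=\{|\la|\ge\de\}$, $\Omega=\overline{\mathbb C}\setminus E$ and
$\varkappa=\cos(\de/2)$. Let $\Phi$ map $\Omega$ conformally onto the exterior
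of the unit disk, with $\Phi(z)\sim z/\varkappa$ at $\infty$. As in Widom
\cite{Wid}, associate with a monic polynomial $q$ of degree $n$ the function
$F_q=q/(\varkappa\Phi)^n$. It is holomorphic in $\Omega$, $F_q(\infty)=1$, and
$|F_q|=|q|/\varkappa^n$ on $E$.

Fix $M>4\ep^{-1}(1+\int f_0g)$, and consider all monic $q$, of any degree, with
$\int|F_q|^2f_0\le M$. For these $q$ the functions $(\ln(|F_q|^2f_0))_+$ are
bounded in $L^3$. Since $\om_\de\in L^{3/2}$, the hypothesis on $f_0$ shows
that the integrals $\int(\ln|F_q|)_+\,\om_\de$ are bounded. As $\om_\de\,dm$ is
the harmonic measure of $\Omega$ at $\infty$, subharmonicity and Harnack's
inequality show that these $F_q$ are locally uniformly bounded in $\Omega$.
They therefore lie in a nonempty compact family $\mathcal K$ of holomorphic
functions with $F(\infty)=1$.

Let $\mathcal W$ be the convex set of bounded $W_0\ge0$ that are supported in
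$|\la|\le\de/2$, vanish near $0$, and satisfy $\int gW_0\le1$. We claim that
for some $W_0\in\mathcal W$
\begin{equation}\label{W0}
\int|F|^2W_0>M\qquad\text{for all }F\in\mathcal K .
\end{equation}
If not, the minimax theorem gives a probability measure $\mu$ on $\mathcal K$
such that $R(\la)=\int|F(e^{i\la})|^2d\mu(F)$ satisfies $\int RW_0\le M$ for
all $W_0\in\mathcal W$. This means that $R\le Mg$ for $|\la|<\de/2$. But $R$ is
real-analytic on $(-\de,\de)$, and it is not identically zero because no
$F\in\mathcal K$ vanishes on an arc. So $g\ge c|\la|^N$ near $0$, a
contradiction.

Put $W=|\Phi|^{-2n}W_0$. Since $|\Phi|>1$ in $\Omega$, we have
$\int(1+g)W\to0$ as $n\to\infty$. For every monic $q$ of degree $n$, either
$\int|F_q|^2f_0>M$ or \eqref{W0} applies to $F_q$. In both cases
$\int|q|^2(f_0+W)>M\varkappa^{2n}$. On the other hand, the classical monic
polynomial given by
\[
q(e^{i\la})=2\varkappa^ne^{in\la/2}
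\cos\Big(n\arccos\frac{\cos(\la/2)}{\varkappa}\Big),\qquad\de\le\la\le2\pi-\de,
\]
has $|F_q|\le2$ on $E$, and hence in $\Omega$. For this $q$,
\[
\int|q|^2(f_0+W)g\le4\varkappa^{2n}\Big(\int f_0g+1\Big)<\ep M\varkappa^{2n}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\begin{proof}
Assertion (c) implies (a) by Theorem B, (a) clearly implies (b), and (d)
implies (a) by Rakhmanov's theorem.

\medskip\noindent
\emph{{\rm(b)} implies {\rm(c)}.} Suppose that $g$ has no minorant that is a
nonzero nonnegative trigonometric polynomial. By compactness of the circle
there is a point, say $0$, near which no bound $g\ge c|\la|^N$ holds. Put
$w=1/(1+g)$, so that $\ln w\in L^1$. By \eqref{arc},
$\int_0^1\om_\de(\la)\,d\de$ is bounded in $\la$. Hence
$\int|\ln w|\,\om_\de<\infty$ for almost every $\de\in(0,1)$, and we use only
such $\de$.

We construct $\de_k\downarrow0$, integers $n_k\uparrow\infty$ and functions
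$f_1\le f_2\le\cdots$ such that $f_k=0$ on $(-\de_k,\de_k)$, $f_k\ge c_kw$
elsewhere with $c_k>0$, and
\begin{equation}\label{glue}
\int(1+g)(f_{k+1}-f_k)<2^{-k},\qquad
\si_{n_j}^2(f_{k+1}g)<j^{-1}\si_{n_j}^2(f_{k+1})\quad(j\le k).
\end{equation}
Start with $f_1=w\mathbf 1_{\{|\la|\ge\de_1\}}$. Given $f_k$, take $n_k$ and
$W$ from Lemma \ref{L7} with $f_0=f_k$ and $\ep<1/k$. Choose
$\de_{k+1}<\de_k/2$ such that $W=0$ on $(-\de_{k+1},\de_{k+1})$, and put
\[
f_{k+1}=f_k+W+c_{k+1}w\mathbf 1_{\{|\la|\ge\de_{k+1}\}} .
\]
For fixed $n$ the functional $\si_n^2$ is a ratio of Toeplitz determinants, so
it is $L^1$-continuous on spectral densities. Hence \eqref{glue} holds if first
$\ep$ and then $c_{k+1}$ are small enough.

The limit $f=\lim f_k$ is positive a.e., $(1+g)f\in L^1$, and
$\si_{n_j}^2(fg)/\si_{n_j}^2(f)\le1/j$. Both $f$ and $fg$ are deterministic,
since otherwise this ratio would tend to $G(g)>0$ by \eqref{KS}. This
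contradicts (b). So $g\ge t_1$ for a nonzero trigonometric polynomial
$t_1\ge0$. The same argument for $1/g$, with the roles of $f$ and $fg$
exchanged, gives $1/g\ge t_2$. A small multiple of $t_1t_2$ satisfies
\eqref{MNT}.

\medskip\noindent
\emph{{\rm(c)} implies {\rm(d)}.} For $\eta\in(0,1)$ the function
$1/\max(gt,\eta)$ agrees a.e.\ with a Riemann integrable function taking values
in $[1,1/\eta]$. So it can be approximated in $L^1$ from below by trigonometric
polynomials $t_0\ge1/2$. Write $tt_0=|q|^2$ by the Fej\'er--Riesz theorem.
Given $\ep>0$, we obtain in this way a polynomial $q$, of some degree $d$, with
$|q|^2g\le1$ and $\int\ln|q|^2\ge-\ln G(g)-\ep$. By \eqref{Ln},
\[
L_{n+d}(fg)\ge L_n(f)-\ln G(g)-\ep .
\]
The same reasoning for $1/g$ gives $L_{n+d'}(f)\ge L_n(fg)+\ln G(g)-\ep$. Since
$L_{n+1}(f)-L_n(f)\to0$, these two inequalities imply \eqref{ratio}.
\end{proof}

\section{Examples}\label{S5}

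\begin{exa}
Rosenblatt's density \eqref{fa} is even and $\pi$-periodic, and for
$0<\la<\pi/2$ it equals $2e^{-a(\pi-\la)\cot\la}/(1+e^{-\pi a\cot\la})$. The
function $g_a=f_a\exp\{\pi a/|\la|+\pi a/|\la-\pi|\}$ has a bounded logarithm,
and
\[
\ln G(g_a)=(a+1)\ln2+2a\ln\pi-I,\qquad
I=\frac2\pi\int_0^\infty\frac{\ln(1+e^{-\pi ax})}{1+x^2}\,dx .
\]
Binet's second formula and the duplication formula give
$2\pi e^{-I}=\Gamma^2(\frac{a+1}2)(2e/a)^a$. By Theorem \ref{T3}, for
\emph{every} nondeterministic spectral density $g$,
\[
\si_n^2(f_ag)\sim2^{a+1}\,\Gamma^2\Big(\frac{a+1}2\Big)\,G(g)\,n^{-a}.
\]
This constant refers to the normalization \eqref{def} and is $8\pi$ times the
one quoted in \cite{BGT}. For $a=0$ it reduces to $2\pi G(g)$, in agreement
with \eqref{KS}.
\end{exa}

\begin{exa}
Consider $g_1=\exp\{-|\la|^{-1/2}\}$ and
$g_2=\prod_{k\ge1}|\sin((\la-\theta_k)/2)|^{2^{-k}}$, where $\{\theta_k\}$ is
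dense in the circle. Both are bounded and nondeterministic, and both violate
\eqref{MNT}. They are allowed in Theorems \ref{T1} and \ref{T3}. By Theorem
\ref{T4}, for each of them \eqref{ratio} fails with some a.e.\ positive $f$.
\end{exa}

\begin{exa}
The density $f=\exp\{-|\la|^{-1}\ln^{\alpha}(e\pi/|\la|)\}$ is piecewise
monotone, and it is deterministic for $\alpha\ge-1$. By Theorem \ref{T1},
\eqref{ratio} holds for all spectral densities $g$ if and only if $\alpha\le0$.
So Rosenblatt's zeros, which correspond to $\alpha=0$, are the borderline case.
For $\alpha=-1$, formula \eqref{strong} gives
$\si_n^2(fg)\asymp(\ln n)^{-1/\pi}$ for every nondeterministic $g$.
\end{exa}

\end{document}
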